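\documentclass[11pt]{amsart}
\usepackage{dsfont,amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}
\usepackage[top=30mm,right=28mm,bottom=30mm,left=28mm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\EV}{\mathsf{E}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\triv}{{\mathds{1}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Limit profiles and Weil representations]{Limit profiles for tensor product Markov chains of Weil representations}
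\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the total variation limit profile of the Markov chains given by tensoring with Weil representations of finite general linear, unitary, symplectic, and orthogonal groups, in every characteristic. We also determine both tails of the cutoff up to absolute constants, uniformly in the rank, the field, and the time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random walks on the irreducible representations of a finite group have been studied in \cite{BDLT}, \cite{F}, \cite{FLT}, \cite{LT}, and several of them are known to have a cutoff. The next question about such a walk is to find its \emph{limit profile}, the limit of the distance to stationarity inside the cutoff window; see \cite{Te} for the case of random transpositions. We answer this question for Weil representations.

Fix a representation $\eta$ of a finite group $G$. Write $d_\rho$ and $\chi^\rho$ for the dimension and character of $\rho$, and $m_\rho(\cdot)$ for its multiplicity. The tensor product chain on $\Irr(G)$ has transition probabilities
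\[ K(\lambda,\rho)=\frac{m_\rho(\lambda\otimes\eta)\,d_\rho}{d_\lambda d_\eta}, \]
and it preserves Plancherel measure $\pi(\rho)=d_\rho^2/|G|$. We study
\[ \dd(r)=\|K^r(\triv,\cdot)-\pi\|_{\mathsf{TV}}, \]
where $\triv$ is the trivial representation. By Lemma \ref{general}, this is the worst starting state.

Let $G$ be a classical group with natural module $V$. Three reducible Weil representations occur; see \cite{Ger} and \cite{FLT}. The permutation representation $\tau$ of a linear, symplectic, or orthogonal group on $V$, and the Weil representation $\zeta$ of $\GU_n(q)$, satisfy
\[ \chi^\tau(g)/d_\tau=q^{-\rk(g-1)},\qquad \chi^\zeta(g)/d_\zeta=(-q)^{-\rk(g-1)}. \]
We also write $\zeta$ for its restriction to the symplectic and orthogonal subgroups. For odd $q$, the group $\Sp_{2n}(q)$ has a Weil representation $\omega$ of dimension $q^n$ for each nontrivial additive character of $\F_q$. Its character formula \cite{Th} gives
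\begin{equation}\label{square}
(\chi^\omega(g)/d_\omega)^2=(\epsilon q)^{-\rk(g-1)},\qquad \epsilon=(-1)^{(q-1)/2}.
\end{equation}

Fulman \cite{F} proved that $\dd(n+c)\le\frac12q^{-c}$ and $1-\dd(n-c)=O(q^{-c})$ for $\GL_n(q)$. Fulman, Larsen, and Tiep \cite{FLT} established the cutoff for unitary and symplectic groups. They bound $\dd(r)$ above by an $L^2$ estimate, and below by Chebyshev's inequality, which shows that $1-\dd(r)$ decays at least exponentially as $r$ moves back from the cutoff. Our main result is the following. The functions $\Phi$ are the explicit series \eqref{PhiGL} and \eqref{Phi}, and $q$ is odd for $\Ort_{2n+1}(q)$ and for $\omega$.

\begin{theorem}\label{main}
Let $G$, $\eta$, and $r_0$ be as in the table. The estimates in the fourth and fifth columns hold with absolute constants for all $n\ge2$, all $q$, and all integers $c\ge0$ (with $c\le r_0$ in the fifth). For fixed $q$ and any fixed $c\in\mathbb Z$, the distance $\dd(r_0+c)$ converges as $n\to\infty$ to the entry in the last column.
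\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c|l}
G&\eta&r_0&\dd(r_0+c)\asymp&1-\dd(r_0-c)\asymp&\lim\dd(r_0+c)\\ \hline
\GL_n&\tau&n&q^{-c-1}&q^{-c^2}&\Phi_{\GL}(c)\\
\GU_n&\zeta&n&q^{-c-1}&q^{-c^2}&\Phi_{q^2,q}((-1)^cq^{1/2-c})\\
\Sp_{2n},\ \Ort_{2n+1}&\tau,\zeta&n&q^{-c}&q^{-c(2c+1)}&\Phi_{q,q}(q^{1/2-c})\\
\Ort^\pm_{2n}&\tau,\zeta&n&q^{-c-1}&q^{-c(2c-1)}&\Phi_{q,1}(q^{-c})\\
\Sp_{2n},\ c\text{ even}&\omega&2n&q^{-c/2}&q^{-c(c+1)/2}&\Phi_{q,q}(q^{(1-c)/2})\\
\Sp_{2n},\ c\text{ odd}&\omega&2n&q^{-(c+1)/2}&q^{-c(c+1)/2}&\Phi_{q,1}(q^{(1-c)/2})
\end{array}
\]
\end{theorem}

Thus the tail before the cutoff is Gaussian in $c$. After the cutoff, the earlier bounds for $\GL_n(q)$ and $\GU_n(q)$ improve by a factor of order $q$. Sometimes the profile is a product: for $q\ge3$ and $c\ge0$,
\begin{equation}\label{closed}
\Phi_{\GL}(c)=\Bigl(1-\prod_{i>c}(1-q^{-i})\Bigr)\prod_{i\ge1}(1-q^{-i})^i.
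\end{equation}

Section \ref{sec:gl} treats $\GL_n(q)$, building on the description of Plancherel measure in \cite{F}. Section \ref{sec:forms} treats all the other groups together, using three results whose proofs are postponed. In Section \ref{sec:polar} we embed $G$ in a dual polar graph. In Section \ref{sec:product} we show that a certain central element of $\CC G$, depending on a variable, acts on each $\rho$ by a polynomial whose zeros lie in two geometric progressions. These zeros determine $K^r(\triv,\rho)/\pi(\rho)$ exactly. In Section \ref{sec:planch} we find their limiting distribution under Plancherel measure.

The embedding is the one in the doubling method of Piatetski-Shapiro and Rallis; see \cite{GZ} for finite fields. Our sets of zeros play the role of Lusztig's symbols \cite{Lu}, although we do not use his classification. Their behavior under Harish-Chandra induction parallels the categorical actions of \cite{DVV} and the colored weight functions of \cite{LSZ}. For odd $q$, and for unitary groups, multiplicities in $\eta^{\otimes r}$ can also be expressed through the Howe correspondence, which is known by work of Aubert--Michel--Rouquier, Pan, and others; see \cite{MQZ} and \cite{Kr}. We do not treat the irreducible constituents of $\eta$ separately, and we give no rate for the convergence to the profile.

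We write $a\ll b$ if $|a|\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\ll b\ll a$. We put $a_+=\max(a,0)$ and $(t)_m=\prod_{i=1}^m(1-t^i)$, and $\EV_\pi$ denotes expectation under $\pi$. A product $\prod_{i<m}$ starts at $i=0$.

\section{Tensor product Markov chains: general bounds}

If $Z=\sum_ga_gg$ is central in $\CC G$, let $Z(\rho)$ be the scalar by which it acts on $\rho$. The orthogonality relations give
\begin{equation}\label{parseval}
\EV_\pi Z=a_1,\qquad \EV_\pi|Z|^2=\sum_g|a_g|^2 .
\end{equation}
Put $H_r(\rho)=K^r(\triv,\rho)/\pi(\rho)$, so that $\dd(r)=\frac12\EV_\pi|H_r-1|=\EV_\pi(1-H_r)_+$.

\begin{lemma}\label{general}
\begin{enumerate}[\rm(i)]
\item The element $\sum_g(\overline{\chi^\eta(g)}/d_\eta)^rg$ acts on $\rho$ by $H_r(\rho)$.
\item We have $(1+\EV_\pi H_r^2)^{-1}\le1-\dd(r)\le\pi\{H_r\ne0\}$.
\item The function $\dd$ is non-increasing, and $\|K^r(\lambda,\cdot)-\pi\|_{\mathsf{TV}}\le\dd(r)$ for all $\lambda$.
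\end{enumerate}
\end{lemma}

\begin{proof}
Associativity of tensor products gives $K^r(\lambda,\rho)=m_\rho(\lambda\otimes\eta^{\otimes r})d_\rho/(d_\lambda d_\eta^r)$. Taking $\lambda=\triv$ proves (i). For (ii), note that $1-\dd(r)=\EV_\pi\min(1,H_r)$. This gives the upper bound, and by Cauchy--Schwarz
\[ \EV_\pi\min(1,H_r)\ge\EV_\pi\frac{H_r}{1+H_r}\ge\frac{(\EV_\pi H_r)^2}{\EV_\pi[H_r(1+H_r)]}=\frac1{1+\EV_\pi H_r^2}. \]
Finally, $K^{r+1}(\triv,\cdot)$ and $K^r(\lambda,\cdot)$ arise from $K^r(\triv,\cdot)$ by one step of tensoring with $\eta$ and with $\lambda$, respectively. Both steps preserve $\pi$, which proves (iii).
\end{proof}

\section{Weil representations of general linear groups}\label{sec:gl}

Let $G=\GL_n(q)$ and $t=1/q$. We recall some facts from \cite[Chapter IV]{Mac} and \cite{Z}. An irreducible representation $\rho$ is labeled by a family of partitions, one for each cuspidal representation. Let $\lambda=\lambda(\rho)$ be the partition attached to the trivial character of $\GL_1(q)$, with the convention $\lambda(\triv)=(n)$. Put $\varphi_n=\prod_{i=1}^n(q^i-1)$. Then $d_\rho$ is $\varphi_n\delta_\lambda$ times a factor depending only on the other partitions, where
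\begin{equation}\label{delta}
\delta_\lambda=s_{\lambda'}(t,t^2,\dots)=q^{-\binom k3}\frac{\prod_{i<j\le k}(q^{l_i}-q^{l_j})}{\prod_{i\le k}\varphi_{l_i}},\qquad l_i=\lambda_i+k-i .
\end{equation}
Here $s_{\lambda'}$ is a Schur function and $k$ is at least the number of parts of $\lambda$. Parabolic induction of $\sigma\otimes\triv$ from $\GL_{n-j}(q)\times\GL_j(q)$ gives, once each, the representations obtained by adding a horizontal strip of size $j$ to $\lambda(\sigma)$. Let
\[ e_j(\lambda)=\sum_\mu\delta_\mu/\delta_\lambda, \]
the sum being over all $\mu$ for which $\lambda/\mu$ is a horizontal strip of size $j$.

Let $\pi_n(\lambda)$ be the Plancherel probability that $\lambda(\rho)=\lambda$. The following facts are due to Fulman \cite[Sections 5.3 and 6]{F}:
\begin{equation}\label{GLplanch}
\pi_n(\lambda)\le q^{|\lambda|}\delta_\lambda^2,\qquad \lim_{n\to\infty}\pi_n(\lambda)=\pi_\infty(\lambda):=q^{|\lambda|}\delta_\lambda^2\prod_{i\ge1}(1-t^i)^i .
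\end{equation}
Indeed, the degree formula gives $\pi_n(\lambda)/(t)_n=q^{|\lambda|}\delta_\lambda^2\,\pi_{n-|\lambda|}(\emptyset)/(t)_{n-|\lambda|}$. The Cauchy identity $\sum_\lambda(qz)^{|\lambda|}\delta_\lambda^2=\prod_{i\ge1}(1-zt^i)^{-i}$ then yields $\sum_n\pi_n(\emptyset)z^n/(t)_n=\prod_{i\ge0}(1-zt^i)^{i-1}$, whose only pole is at $z=1$.

\begin{prop}\label{GLexact}
If $r=n+c\ge0$ and $\lambda=\lambda(\rho)$, then
\[ H_r(\rho)=\sum_{j\ge\max(0,-c)}t^{jc+\binom{j+1}2}\frac{(t)_r}{(t)_{j+c}}\,e_j(\lambda). \]
\end{prop}

\begin{proof}
The representation $\tau^{\otimes r}$ is the permutation representation on $V^r$. The proportion of $r$-tuples spanning a subspace of codimension $j$ is
\[ R_j=t^{j(j+c)}\frac{(t)_n(t)_r}{(t)_j(t)_{j+c}(t)_{n-j}}. \]
The stabilizer of such a tuple has order $q^{jn}(t)_j$. Its orbit affords the parabolic induction of the regular representation of $\GL_{n-j}(q)$ times the trivial representation of $\GL_j(q)$, in which $\rho$ has multiplicity $d_\rho e_j(\lambda)\varphi_{n-j}/\varphi_n$. Hence $H_r(\rho)=\sum_jR_jq^{jn}(t)_je_j(\lambda)\varphi_{n-j}/\varphi_n$. Now substitute $\varphi_n=q^{\binom{n+1}2}(t)_n$.
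\end{proof}

\begin{theorem}\label{GLmain}
Theorem \ref{main} holds for $\GL_n(q)$, with
\begin{equation}\label{PhiGL}
\Phi_{\GL}(c)=\sum_\lambda\pi_\infty(\lambda)\Bigl(1-\sum_{j\ge\max(0,-c)}t^{jc+\binom{j+1}2}\frac{(t)_\infty}{(t)_{j+c}}\,e_j(\lambda)\Bigr)_+ .
\end{equation}
If $q\ge3$ and $c\ge0$, then $\dd(n+c)=\pi_n(\emptyset)\bigl(1-(t)_{n+c}/(t)_c\bigr)$, so \eqref{closed} holds.
\end{theorem}

\begin{proof}
By \eqref{GLplanch} and Scheff\'e's lemma, $\pi_n\to\pi_\infty$ in total variation. Since $0\le(1-H_r)_+\le1$, Proposition \ref{GLexact} gives the limit \eqref{PhiGL}.

Let $r=n+c$ with $c\ge0$. Then $H_r\ge R_0=(t)_r/(t)_c$, with equality when $\lambda=\emptyset$. So
\begin{equation}\label{GLsandwich}
\pi_n(\emptyset)(1-R_0)\le\dd(r)\le1-R_0,
\end{equation}
and $1-R_0\asymp t^{c+1}$. For large $q$, \eqref{GLplanch} and the Cauchy identity give $\pi_n(\emptyset)\ge\frac12$. For each remaining $q$, the number $\pi_n(\emptyset)$ has a positive limit, and it is positive for $n\ge2$ because cuspidal representations exist. Thus $\dd(r)\asymp q^{-c-1}$.

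Let $r=n-c$. There are $\ll q^{2nk-k^2}$ matrices of size $n$ and rank $k$, so \eqref{parseval} gives $\EV_\pi H_r^2\ll\sum_kq^{2ck-k^2}\ll q^{c^2}$. The number $|G|\,\pi\{H_r\neq0\}$ is the dimension of the space of matrix coefficients of $\tau^{\otimes r}$. Pairing point masses on $V^r$ with additive characters, we see that this space is spanned by the functions $g\mapsto\psi(\tr gM)$ with $\rk M\le r$, where $\psi$ is a fixed nontrivial character of $\F_q$. There are $\ll q^{n^2-c^2}$ of these. Lemma \ref{general}(ii) now gives $1-\dd(r)\asymp q^{-c^2}$.

For the last assertion put $x_i=q^{l_i}$. By \eqref{delta} and the partial fraction expansion of $\prod_j(tz-x_j)/(z-x_j)$,
\[ e_1(\lambda)=\sum_i(x_i-1)\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}=t^{k-1}\sum_ix_i-\frac{1-t^k}{1-t}=\sum_i(q^{\lambda_i}-1)t^{i-1}. \]
So $e_1(\lambda)\ge q-1$ if $\lambda\neq\emptyset$. With $a=t^{c+1}$, the terms $j=0,1$ of Proposition \ref{GLexact} then give
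\[ H_{n+c}(\rho)\ge(1+(q-2)a)\Bigl(1-\frac a{q-1}\Bigr), \]
which is at least $1$ for $q\ge3$. Hence the first inequality in \eqref{GLsandwich} is an equality.
\end{proof}

\section{Weil representations of unitary, symplectic, and orthogonal groups}\label{sec:forms}

From now on $V$ has dimension $D$ over $\F_Q$, and $t=1/Q$. It carries a non-degenerate Hermitian or alternating form, or a quadratic form with non-degenerate polar form, and $G$ is the full isometry group. The \emph{twisted case} is the case where $\eta=\omega$ and $r$ is odd. Put
\[ (Q,B)=\begin{cases}(q^2,q)&\text{for unitary groups},\\ (q,q)&\text{for symplectic groups in the untwisted case},\\ (q,1)&\text{for orthogonal groups and in the twisted case}.\end{cases} \]
Let $\kappa(g)=\overline{\chi^\omega(g)}/d_\omega$ in the twisted case and $\kappa(g)=1$ otherwise, and define
\[ Z_k=\sum_{\rk(g-1)=k}\kappa(g)g . \]
By \eqref{square} and Lemma \ref{general}(i),
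\begin{equation}\label{HZ}
H_r=\sum_{k=0}^Dx^kZ_k,
\end{equation}
where $x=q^{-r}$, $(-q)^{-r}$, $(\epsilon q)^{-\lfloor r/2\rfloor}$ for $\eta=\tau,\zeta,\omega$, respectively. In every case $x=t^s$ or $x=-t^s/B$ for an integer $s\ge0$.

\subsection{An exact formula}

Let $\Omega=\{Bt^i:i\ge0\}\cup\{-t^i:i\ge0\}$. A \emph{$D$-set} is a subset $S\subset\Omega$ of size $D$, and we put $\Pi_S(z)=\prod_{s\in S}(z-s)$. For $0\le j\le D$ let
\begin{gather*}
S_j=\{Bt^i:0\le i<j\}\cup\{-t^i:0\le i<D-j\},\qquad \xi_j=\sqrt B\,Q^{D/2-j},\\
\Lambda_j(x)=\prod_{i<j}(1-Q^ix)\prod_{i<D-j}(1+BQ^ix)=\sum_k\theta_k(j)x^k .
\end{gather*}
The matrix $(\Pi_{S_j}(Bt^i))_{0\le i,j\le D}$ is triangular and invertible. So for each $D$-set $S$ there are unique numbers $\mu_S(j)$ with
\begin{equation}\label{mudef}
\Pi_S=\sum_{j=0}^D\mu_S(j)\,\Pi_{S_j}.
\end{equation}
They form a discrete B-spline; compare \cite{Ol}.

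\begin{lemma}\label{spline}
The vector $\mu_S$ is a probability vector.
\end{lemma}

\begin{proof}
Let $s'$ and $s''$ be the least and greatest elements of $\Omega\smallsetminus S$. We induct on the number of elements of $S$ between them. If there are none, then $S$ is some $S_j$. If $s$ is one, then $z-s$ is a convex combination of $z-s'$ and $z-s''$, and replacing $s$ by $s'$ or by $s''$ decreases that number.
\end{proof}

Theorem \ref{product} attaches a $D$-set $S(\rho)$ to each $\rho\in\Irr(G)$. It depends on $\eta$ and $r$ only through whether the case is twisted. Combining \eqref{HZ} with Theorems \ref{polar}(ii) and \ref{product} gives the following.

\begin{theorem}\label{exact}
For all $\rho\in\Irr(G)$ and $r\ge0$,
\[ K^r(\triv,\rho)=\pi(\rho)\sum_{j=0}^D\mu_{S(\rho)}(j)\,\Lambda_j(x). \]
\end{theorem}

\subsection{The two tails}

We use the probability vector $\mm$ and the numbers $n_k$ of Theorem \ref{polar}. By that theorem and Jensen's inequality,
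\begin{equation}\label{jensen}
\EV_\pi|Z_k|^p\le\sum_j\mm_j|\theta_k(j)|^p\quad(p\ge1),\qquad \EV_\pi Z_k^2\le n_k\asymp(BQ^{D-1})^kt^{\binom k2}.
\end{equation}
Put $\varepsilon=|x|\sqrt{BQ^{D-1}}$. For $r=r_0+c$ with $c\in\mathbb Z$, the values of $\varepsilon^2$ in the last five rows of the table are
\begin{equation}\label{eps}
q^{-2c-1},\quad q^{-2c},\quad q^{-2c-1},\quad q^{-c},\quad q^{-c}.
\end{equation}

\begin{theorem}\label{left}
For $0\le r\le r_0$ we have $1-\dd(r)\asymp1/M$, where $M=\prod_{i\ge0}\max(1,\varepsilon^2t^i)$. This gives the fifth column of Theorem \ref{main}.
\end{theorem}

\begin{proof}
The $Z_k$ are orthogonal by \eqref{parseval}, so
\[ \EV_\pi H_r^2\le\sum_kn_kx^{2k}=\Lambda_0(x^2)=\prod_{i<D}(1+\varepsilon^2t^i)\ll M. \]
Suppose that $x=t^s$, and note that $s\le D$. Then $\Lambda_j(x)=0$ for $j>s$, while for $j\le s$
\[ \Lambda_j(x)\ge(t)_\infty\prod_{i<D-s}(1+BQ^{i-s})=(t)_\infty\prod_{i<D-s}(1+\varepsilon^2t^i)\gg M, \]
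because $\varepsilon^2t^{D-s}=BQ^{-s-1}\le1$. If $x=-t^s/B$, the same holds with $j$ replaced by $D-j$ and $B$ by $1/B$. Since $\sum_j\mm_j\Lambda_j(x)=1$, the indices with $\Lambda_j(x)\ne0$ have total $\mm$-mass $\ll1/M$. So $\pi\{H_r\neq0\}\ll1/M$ by Theorem \ref{polar}(iii). Now apply Lemma \ref{general}(ii), and evaluate $M$ using \eqref{eps} with $-c$ in place of $c$.
\end{proof}

Put $\gamma=1$ for odd-dimensional orthogonal groups and in the untwisted symplectic case. Put $\gamma=q^{-1/2}$ otherwise.

\begin{theorem}\label{right}
For $r\ge r_0$ we have $\dd(r)\asymp\gamma\varepsilon$. This gives the fourth column of Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $f=Z_1/\sqrt{BQ^{D-1}}$. Since $\varepsilon\le1$, \eqref{HZ} and \eqref{jensen} give
\begin{equation}\label{firstorder}
2\dd(r)=\varepsilon\,\EV_\pi|f|+O(\varepsilon^2Q^{-1/2}).
\end{equation}
We claim that $\EV_\pi|f|\asymp\gamma$. Put
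\[ f_j=\frac{\theta_1(j)}{\sqrt{BQ^{D-1}}}=\frac{BQ^{D-j}-Q^j-B+1}{(Q-1)\sqrt{BQ^{D-1}}}, \]
so that $\sum_j\mm_jf_j^2\le1/(1-t)$. If $\gamma=1$, then $|f_j|\ge1-q^{-n}$ for all $j$. Otherwise $|f_j|\gg q^{1/2}$ except for one index $j_0$. Here $|f_{j_0}|\asymp q^{-1/2}$ in the unitary case, and $f_{j_0}=0$ in the even-dimensional orthogonal and twisted cases. In all cases \eqref{jensen} gives $\EV_\pi|f|\le\sum_j\mm_j|f_j|\ll\gamma$.

For the lower bound we first count the $g$ with $\rk(g-1)=1$. There are $q^{2n}-1$ in the symplectic case, with $|\kappa(g)|^2=1/q$ when twisted. There are at least $q-1$ for each line of $V$ in the unitary case. In the orthogonal case there is one for each of the $\gg q^{D-1}$ nonsingular lines. So $\EV_\pi f^2\gg1$ by \eqref{parseval}. The recurrence \eqref{threeterm} with $k=1$ gives
\[ \sum_j\mm_j\theta_1(j)^4=(Q+1)^2n_2+(B-1)^2n_1+n_1^2, \]
so $\EV_\pi f^4\ll Q$. By H\"older's inequality, $\EV_\pi|f|\gg Q^{-1/2}$. This proves the claim when $Q<9$, and in the even-dimensional orthogonal and twisted cases. In the remaining cases all $|f_j|\gg\gamma$. By Theorems \ref{product} and \ref{branch}(ii), $f$ equals some $f_j$ with probability at least $1-4/(Q-1)\ge\frac12$. This proves the claim.

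For $r=r_0+c$, the ratio of the error term in \eqref{firstorder} to the main term is $\ll q^{-\max(c,1)/2}$, by \eqref{eps}. This proves the theorem for all $n$, except for finitely many pairs $(q,c)$. For those pairs it follows because $\dd$ is non-increasing and at most $1$.
\end{proof}

\begin{remark}
{\em If $q\to\infty$, with $n\ge2$ arbitrary, then $\dd(r)\to1$ for $r<r_0$ and $\dd(r)\to0$ for $r>r_0$. The proof above shows that $\dd(r_0)\to\frac12$ when $\gamma=1$. In the other cases $\dd(r_0)\to0$.}
\end{remark}

\subsection{The limit profile}

For a $D$-set $S$, let $S^+$ be the $(D+2)$-set $tS\cup\{-1,B\}$. A \emph{symbol} is a class for the equivalence relation generated by $S\sim S^+$. It is even or odd according to the parity of $D$. Put
\[ \alpha(z)=(1+z)(1-z/B),\qquad w(z)=\prod_{i\ge1}\alpha(t^iz),\qquad W(S)=\prod_{\substack{s,s'\in S\\ s<s'}}(s-s')^2\prod_{s\in S}|s|\,w(s)^2 . \]
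Since $\alpha(ts)w(ts)=w(s)$, the ratio $W(S^+)/W(S)$ depends only on $D$. On the symbols of a given parity, let $\nu$ be the probability measure with
\[ \nu(S)/\nu(T)=W(S)/W(T)\qquad\text{whenever }|S|=|T|. \]
It exists by Lemma \ref{ensemble}. The operation $S\mapsto S^+$ sends $S_j$ to the $(D+2)$-set $S_{j+1}$, which has the same value of $\xi$, and $\mu_{S^+}(j+1)=\mu_S(j)$. Hence
\[ H_S(u)=\sum_j\mu_S(j)\prod_{i\ge1}(1-ut^i/\xi_j)(1+ut^i\xi_j) \]
depends only on the symbol of $S$. Define
\begin{equation}\label{Phi}
\Phi_{Q,B}(u)=\sum_{S\text{ an even symbol}}\nu(S)\,(1-H_S(u))_+,
\end{equation}
and let $\Phi^{\rm odd}_{Q,B}(u)$ be the same sum over odd symbols.

\begin{theorem}\label{profile}
The limits in the last five rows of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
Let $V$ run through a Witt tower, that is, add hyperbolic planes one at a time. For $r=r_0+c$, the absolute value of $u=x\sqrt{BQ^D}$ is constant. Consider those $n$ for which $u$ has a given sign. Since
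\begin{equation}\label{scaled}
\Lambda_j(x)=\prod_{i=1}^j(1-ut^i/\xi_j)\prod_{i=1}^{D-j}(1+ut^i\xi_j),
\end{equation}
Theorem \ref{exact} shows that the value of $H_r$ on the representations with symbol $S$ tends to $H_S(u)$. By Theorem \ref{plancherel}, the law of the symbol tends to $\nu$ in total variation. As $0\le(1-H_r)_+\le1$, it follows that $\dd(r)$ tends to $\Phi_{Q,B}(u)$ or $\Phi^{\rm odd}_{Q,B}(u)$, according to the parity of $D$.

It remains to remove the dependence on signs and parity. Each map below gives a bijection of symbols, takes the sets $S_j$ to sets of the same form, respects \eqref{mudef}, and multiplies $W$ by a factor depending only on $D$.

For $B=1$, the map $S\mapsto-S$ inverts $\xi$. So $\Phi_{q,1}$ and $\Phi^{\rm odd}_{q,1}$ are even functions.

The map $S\mapsto S\cup\{q\}$ goes from $(Q,B)=(q,1)$ to $(q,q)$ and preserves $\xi$. Here we use that $w(s)$ for $B=1$ equals $(1-s/q)$ times $w(s)$ for $B=q$. So $\Phi^{\rm odd}_{q,1}=\Phi_{q,q}$.

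For $(Q,B)=(q^2,q)$, the map $S\mapsto(-S/q)\cup\{q\}$ has square $S\mapsto S^+$ and inverts $\xi$. Here we use $(1+s/q^2)w(-s/q)=w(s)$. So $\Phi^{\rm odd}_{q^2,q}(u)=\Phi_{q^2,q}(-u)$.

In the unitary case $u=(-1)^{n+c}q^{1/2-c}$. In the other cases $|u|=\varepsilon\sqrt q$ is given by \eqref{eps}. This yields the table.
\end{proof}

\section{Dual polar graphs}\label{sec:polar}

Give $V\oplus V$ the difference of the forms on its two summands. Let $\cL$ be the set of its totally singular subspaces of dimension $D$, and put $\partial(L,L')=D-\dim(L\cap L')$. The members of $\cL$ meeting $0\oplus V$ trivially are the graphs $\Gamma_g=\{(gv,v):v\in V\}$ with $g\in G$. Let $\cI$ be the Hilbert space with orthonormal basis $[L]$, $L\in\cL$. In the untwisted case $G\times G$ permutes this basis, and we put $\kappa(L,L')=1$.

In the twisted case, the space $\mathcal H$ of $\omega$ carries unitary operators $\mathsf h(v)$, $v\in V$, of trace $0$ for $v\neq0$, with
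\[ \mathsf h(v)\mathsf h(v')=\psi\bigl(\tfrac12(v|v')\bigr)\mathsf h(v+v'),\qquad \omega(g)\mathsf h(v)\omega(g)^{-1}=\mathsf h(gv); \]
see \cite{Ger}. Give $\mathrm{End}(\mathcal H)$ the inner product $q^{-n}\tr(ab^*)$. The operators $\mathsf h(v,v'):a\mapsto\mathsf h(v)a\mathsf h(v')^{-1}$ satisfy the same multiplication rule for $V\oplus V$. Their average $\mathsf p_M$ over a totally singular subspace $M$ is an orthogonal projection, and $\mathsf p_L$ has trace $1$ for $L\in\cL$. Choose a unit vector $v_L$ in its image, taking $v_{\Gamma_g}=\omega(g)$, and put $\kappa(L,L')=\langle v_L,v_{L'}\rangle$. The action $a\mapsto\omega(g_1)a\omega(g_2)^{-1}$ permutes the vectors $v_L$ up to scalars, and we let $G\times G$ act on the $[L]$ in the same way.

In both cases the span of the $[\Gamma_g]$ is the bimodule $\CC G$, and $\kappa(\Gamma_1,\Gamma_g)=\kappa(g)$. The operators
\[ A_k[L]=\sum_{\partial(L,L')=k}\kappa(L,L')[L'] \]
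are self-adjoint and commute with $G\times G$. For $M$ totally singular of dimension $D-1$, put $C_M[L]=\sum_{L\cap L'=M}\kappa(L,L')[L']$, so that $A_1=\sum_MC_M$.

\begin{lemma}\label{local}
\begin{enumerate}[\rm(i)]
\item If $\partial(L,L')+\partial(L',L'')=\partial(L,L'')$, then $\kappa(L,L')\kappa(L',L'')=\kappa(L,L'')$.
\item On the span of the $[L]$ with $L\supset M$, we have $C_M^2=(B-1)C_M+B$.
\item Let $o\in\cL$ and $\phi=\sum_Lf(\partial(o,L))\kappa(o,L)[L]$. Let $M$ be a hyperplane of $L$ and $k=\partial(o,L)$. The coefficient of $[L]$ in $C_M\phi$ is $\kappa(o,L)$ times
\[ f(k-1)+(B-1)f(k)\quad\text{if }M\supseteq L\cap o,\qquad Bf(k+1)\quad\text{otherwise}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
In the untwisted case (i) is trivial, and (ii) holds because the plane $M^\perp/M$ has $B+1$ singular lines.

Consider the twisted case. In (i), a dimension count gives $L'=(L'\cap L)+(L'\cap L'')$. So $\mathsf p_{L'}=\mathsf p_{L'\cap L''}\mathsf p_{L'\cap L}$, and hence $\langle\mathsf p_{L'}v_L,v_{L''}\rangle=\langle v_L,v_{L''}\rangle$, which is (i). For (ii), we have
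\[ \sum_{L'\supset M}\mathsf p_{L'}=\mathsf p_M+q^{-D}\sum_{y\in M^\perp}\mathsf h(y). \]
Apply this to $v_L$ with $L\supset M$. The sum of $\mathsf h(y)v_L$ over a nontrivial coset of $L$ is $0$, so the result is $2v_L$. Thus $(1+C_M)^2=2(1+C_M)$, which is (ii) with $B=1$.

For (iii), let $L_0=M+(M^\perp\cap o)$ and $k_0=\partial(o,L_0)$. Every other member of $\cL$ containing $M$ meets $o$ in $M\cap o$ and has distance $k_0+1$ from $o$. By (i), the part of $\phi$ supported on the subspaces containing $M$ is
\[ \kappa(o,L_0)\bigl(f(k_0)[L_0]+f(k_0+1)C_M[L_0]\bigr). \]
Apply (ii), noting that $L=L_0$ exactly when $M\not\supseteq L\cap o$.
\end{proof}

The eigenvalues in the next theorem are due to Stanton \cite{St} in the untwisted case. For the twisted case compare \cite{MW}. We include a proof covering both. Put $[k]=(Q^k-1)/(Q-1)$ and
\[ n_k=\theta_k(0)=B^kQ^{\binom k2}\prod_{i<k}\frac{[D-i]}{[i+1]}. \]

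\begin{theorem}\label{polar}
There are probability vectors $\mm$ and $\mu_\rho$, for $\rho\in\Irr(G)$, on $\{0,\dots,D\}$ with the following properties.
\begin{enumerate}[\rm(i)]
\item We have $\sum_j\mm_j\theta_k(j)\theta_l(j)=\delta_{kl}n_k$, and
\begin{equation}\label{threeterm}
\theta_1\theta_k=[k+1]\theta_{k+1}+(B-1)[k]\theta_k+B([D]-[k-1])\theta_{k-1}.
\end{equation}
\item We have $Z_k(\rho)=\sum_j\mu_\rho(j)\theta_k(j)$ and $\EV_\pi\mu_\rho(j)=\mm_j$.
\item We have $\pi\{\sum_kx^kZ_k\ne0\}\ll\sum_{j:\Lambda_j(x)\ne0}\mm_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We obtain \eqref{threeterm}, with $\theta_{-1}=\theta_{D+1}=0$, by comparing coefficients in
\[ (1-x)(1+Bx)\Lambda_j(Qx)=(1-Q^jx)(1+BQ^{D-j}x)\Lambda_j(x). \]
In Lemma \ref{local}(iii), exactly $[k]$ of the $[D]$ hyperplanes of $L$ contain $L\cap o$. So the $A_k$ also satisfy \eqref{threeterm}. Hence $A_k$ is a polynomial of degree $k$ in $A_1$, and the relation $A_{D+1}=0$ is a polynomial equation whose roots are the $D+1$ distinct numbers $\theta_1(j)$. Thus $A_k=\sum_j\theta_k(j)\mathcal E_j$ for orthogonal projections $\mathcal E_j$ with sum $1$.

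Each $\mathcal E_j$ is a combination of the $A_k$, so its diagonal entries all equal $\mm_j:=\rk\mathcal E_j/|\cL|$. The sum in (i) is $\langle A_k[o],A_l[o]\rangle$, which vanishes for $k\ne l$. Since $A_1$ is self-adjoint, $[k+1]\,\|A_{k+1}[o]\|^2=B([D]-[k])\,\|A_k[o]\|^2$. This proves (i).

The compression of $\mathcal E_j$ to $\CC G$ is a positive semidefinite bimodule endomorphism. So it is multiplication by a central element, which acts on $\rho$ by some $\mu_\rho(j)\ge0$. The compression of $A_k$ is multiplication by $Z_k$. With \eqref{parseval}, this proves (ii).

The left side of (iii) is $|G|^{-1}$ times the rank of the compression of $\sum_j\Lambda_j(x)\mathcal E_j$. So (iii) follows from $|\cL|=\prod_{i<D}(1+B_0Q^i)\ll B_0^DQ^{\binom D2}\ll|G|$, where $B_0$ is the untwisted value of $B$.
\end{proof}

\section{A product formula}\label{sec:product}

Define polynomials by $p_{-1}=0$, $p_0=1$, and
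\begin{equation}\label{ASC}
p_{m+1}(z)=(Q^mz+1-B)p_m(z)-B(Q^m-1)p_{m-1}(z).
\end{equation}
These are rescaled Al-Salam--Carlitz polynomials; see \cite{FS} for another connection between that family and fixed spaces. Put
\[ J(z)=\sum_{g\in G}\kappa(g)\,p_{\dim\ker(g-1)}(z)\,g, \]
and let $J_\rho(z)$ be the scalar by which this element acts on $\rho$.

\begin{lemma}\label{poly}
\begin{enumerate}[\rm(i)]
\item We have $\sum_k\theta_k(j)p_{D-k}=Q^{\binom D2}\Pi_{S_j}$.
\item Put $c_m=zp_m-Bp_{m-1}$. Then $p_{m+1}+(B-1)p_m-Bp_{m-1}=Q^mc_m$, and for $m\ge1$ we have $c_m(z)=(z+1)(z-B)p_{m-1}(Qz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (ii) restates \eqref{ASC}. In terms of the linear map $U:y^m\mapsto p_m(z)$, it says that
\[ zU[g]=U\Bigl[\frac{(y-1)(y+B)g(ty)+Bg(y)}y\Bigr]. \]
Take $g=g_{j,l}=\prod_{i<j}(y-Q^i)\prod_{i<l}(y+BQ^i)$. Then $(y-1)(y+B)g(ty)=t^{j+l}g_{j+1,l+1}$, so $Q^{j+l}zU[g]=U[(y-Q^j+BQ^l)g]$. Hence
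\[ U[g_{j+1,l}]=Q^{j+l}(z-Bt^j)U[g_{j,l}],\qquad U[g_{j,l+1}]=Q^{j+l}(z+t^l)U[g_{j,l}]. \]
This proves (i), since $g_{j,D-j}=y^D\Lambda_j(1/y)$. It also gives
\[ U[(y-1)(y+B)g(ty)](z)=Q(z+1)(z-B)\,U[g](Qz) \]
for $g=g_{j,l}$, and so for all $g$. Taking $g=y^{m-1}$ completes (ii).
\end{proof}

Suppose that $V$ has a singular line $\ell$, with stabilizer $P$. Let $G'$ be the isometry group of $\ell^\perp/\ell$. We embed it in $P$ as the subgroup fixing pointwise a hyperbolic plane containing $\ell$, and mark objects attached to $G'$ by a prime. Then $P=N\rtimes G'$, where $N$ is the kernel of $P\to G'$. Let $\chi$ be the character of $P$ given by the quadratic character of $\GL(\ell)$ in the twisted case, and let $\chi$ be trivial otherwise. Put
\[ e=\frac1{|N|}\sum_{g\in N}\chi(g)g,\qquad F\sigma=\mathrm{Ind}_P^G(\chi\otimes\sigma),\qquad E\rho=e\rho . \]
The functors $E$ and $F$ are adjoint. If $V$ is anisotropic, put $E=0$. As in \cite{MQZ}, call $\rho$ \emph{theta cuspidal} if $E\rho=0$.

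For a $D$-set $T$ and $y\in T$, put
\[ a(T,y)=\prod_{s\in T\smallsetminus\{y\}}\frac{ty-s}{y-s}. \]
If $ty\notin T$, let $T^y$ be the $D$-set obtained from $T$ by replacing $y$ with $ty$.

\begin{theorem}\label{product}
For every $\rho\in\Irr(G)$ there is a $D$-set $S(\rho)$ such that
\[ J_\rho(z)=Q^{\binom D2}\prod_{s\in S(\rho)}(z-s), \]
and $\mu_\rho=\mu_{S(\rho)}$. If $\rho$ is theta cuspidal, then $S(\rho)$ is one of the $S_j$.
\end{theorem}

\begin{proof}
Theorem \ref{polar}(ii) and Lemma \ref{poly}(i) give $J_\rho=Q^{\binom D2}\sum_j\mu_\rho(j)\Pi_{S_j}$. So the product formula implies $\mu_\rho=\mu_{S(\rho)}$.

\emph{Step 1: the boundary.} Put $o=\Gamma_1$ and $\ell_2=0\oplus\ell$. Let $\cI_\ell$ be the span of the $[L]$ with $L\cap(0\oplus V)=\ell_2$. Such an $L$ projects onto $\ell^\perp$ in the second summand. It therefore meets $V\oplus0$ in a line $\ell_1$, and is determined by an isometry $\ell^\perp/\ell\to\ell_1^\perp/\ell_1$. By Witt's theorem, $G\times1$ is transitive on these $L$. The only one at distance $1$ from $o$ is
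\[ L_\ell=\{(v,v'):v,v'\in\ell^\perp,\ v-v'\in\ell\}, \]
and its stabilizer is $N$.

We may thus identify $\cI_\ell$ with the $(G,G')$-bimodule $\CC Ge$, in such a way that
\begin{equation}\label{ident}
\kappa(o,gL_\ell)[gL_\ell]=\kappa'(g)\,ge\qquad(g\in G').
\end{equation}
This is clear in the untwisted case. In the twisted case, $v_{L_\ell}$ is a multiple of the projection $\mathsf q$ of $\mathcal H$ onto its $\mathsf h(\ell)$-fixed vectors, and $P$ acts on these vectors by $\chi\otimes\omega'$ \cite[Theorem 2.4]{Ger}. The orthogonal projection of the identity operator onto $\CC\,\omega(g)\mathsf q$ is $\kappa'(g)\omega(g)\mathsf q$, which gives \eqref{ident}. In particular, the $\cI_\ell$-component of $A_1[o]$ is $e$.

The operator $A_1$ maps $\CC G$ into $\CC G\oplus\bigoplus_\ell\cI_\ell$. A theta cuspidal $\rho$ occurs in no $\cI_\ell$. So its block in $\CC G$ consists of eigenvectors of $A_1$, and $\mu_\rho$ is a point mass. This proves the theorem for such $\rho$. For the others we induct on $D$.

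\emph{Step 2: a relation between $J$ and $J'$.} Let $[L]\in\cI_\ell$. If a hyperplane $M$ of $L$ contains $\ell_1$, then no graph contains $M$. Otherwise $M$ projects onto $\ell^\perp$, so any other $L'\supset M$ meets $0\oplus V$ inside $\ell_2$. Then $[L']\in\cI_\ell$ if $\ell_2\subseteq M$, and $L'$ is a graph if not.

Define an operator $Y$ on $\cI_\ell$ as follows. The coefficient of $[L]$ in $Yv$ is its coefficient in $Q^{2-D}\sum_MC_Mv$, summed over the hyperplanes $M$ of $L$ that contain $\ell_2$ but not $\ell_1$. Then $Y$ is a bimodule endomorphism. Let
\[ \phi=\sum_{L\in\cL}p_{\dim(L\cap o)}(z)\,\kappa(o,L)[L]. \]
Its component in $\CC G$ is $J(z)$, and we write $\phi_\ell$ for its component in $\cI_\ell$. The vector $J(z)e$ is the $\cI_\ell$-component of $A_1J(z)$. So its coefficient at $[L]$ is that of $\sum_MC_M\phi$, summed over the hyperplanes containing neither line.

Put $m=\dim(L\cap o)$. The lines $\ell_1,\ell_2$ have nonzero images in $L/(L\cap o)$. Put $\delta=1$ if these images coincide and $\delta=0$ if not. Then $\delta=1$ exactly when $L=gL_\ell$ with $g\in G'$, and in that case $m-1$ is the dimension of the fixed space of $g$ on $\ell^\perp/\ell$. The hyperplanes of $L$ are counted as follows.
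\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
&\text{in all}&\text{containing }L\cap o\\ \hline
\text{containing $\ell_2$ but not $\ell_1$}&Q^{D-2}&(1-\delta)Q^{D-m-2}\\
\text{containing neither}&(Q-1)Q^{D-2}&(Q-1+\delta)Q^{D-m-2}
\end{array}
\]
By Lemmas \ref{local}(iii) and \ref{poly}(ii), the coefficient of $\kappa(o,L)[L]$ in $C_M\phi$ is $Bp_{m-1}+Q^mc_m$ if $M\supseteq L\cap o$, and $Bp_{m-1}$ otherwise. Since $Bp_{m-1}+c_m=zp_m$, we obtain
\begin{equation}\label{two}
Y\phi_\ell=z\phi_\ell-\phi^*,\qquad Q^{2-D}J(z)e=(Q-1)z\phi_\ell+\phi^*,
\end{equation}
where, by \eqref{ident} and Lemma \ref{poly}(ii),
\[ \phi^*=\sum_{L:\,\delta=1}c_m\kappa(o,L)[L]=(z+1)(z-B)\,eJ'(Qz). \]
Put $J^+(z)=Q^{D-1}(z+1)(z-B)J'(Qz)$. Eliminating $\phi_\ell$ from \eqref{two} gives
\[ (z-Y)\bigl(J(z)e\bigr)=(z-tY)\bigl(eJ^+(z)\bigr). \]
Since $e$ generates $\cI_\ell$ under $G$, the same holds with any vector in place of $e$. If $\sigma\in\Irr(G')$ and $\rho$ occurs in $F\sigma$, take an eigenvector of $Y$ in the $(\rho,\sigma)$-isotypic component of $\cI_\ell$. Its eigenvalue $y_\rho\in\CC$ satisfies
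\begin{equation}\label{move}
(z-y_\rho)J_\rho(z)=(z-ty_\rho)J^+_\sigma(z).
\end{equation}
By induction, $J_\sigma^+=Q^{\binom D2}\Pi_T$, where $T=S(\sigma)^+$.

\emph{Step 3: locating $y_\rho$.} By \eqref{two} and $zp_m=Bp_{m-1}+c_m$, the part of $J(z)e$ supported on $P$ is
\[ e\bigl(J^+(z)+(Q-1)Q^{D-2}BJ'(z)\bigr). \]
The space $F\sigma$ is the direct sum of the translates of $\chi\otimes\sigma$, and the central element $J(z)$ has the same trace on each diagonal block. So with $\mathsf P_\rho=m_\rho(F\sigma)d_\rho/\dim F\sigma$,
\[ \sum_\rho\mathsf P_\rho J_\rho(z)=J_\sigma^+(z)+(Q-1)Q^{D-2}BJ'_\sigma(z). \]
Dividing by $J_\sigma^+$ and using \eqref{move}, we get
\begin{equation}\label{partial}
\sum_\rho\mathsf P_\rho\frac{y_\rho}{z-y_\rho}=\frac{BJ'_\sigma(z)}{(z+1)(z-B)J'_\sigma(Qz)}=-\frac1{\alpha(tz)}\prod_{s\in T}\frac{tz-s}{z-s},
\end{equation}
the sum being over the constituents of $F\sigma$. Letting $z\to0$ shows that no $y_\rho$ is $0$. As the $\mathsf P_\rho$ are positive, the $y_\rho$ are exactly the poles of the right side. These are the $y\in T$ with $ty\notin T$. So \eqref{move} proves the product formula, with $S(\rho)=T^{y_\rho}$.
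\end{proof}

\begin{theorem}\label{branch}
Suppose that $V$ has a singular line.
\begin{enumerate}[\rm(i)]
\item There is a number $\beta_D$, tending to $t$ along each Witt tower, such that for every $D$-set $T$ and every $y\in T$ with $ty\notin T$,
\[ \pi\{\rho:S(\rho)=T^y\}=\beta_D\,\frac{a(T,y)^2}{\alpha(ty)^2}\;\pi'\{\sigma:S(\sigma)^+=T\}. \]
\item The representations that are not theta cuspidal have Plancherel measure at most $4/(Q-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two singular lines are equal, non-orthogonal, or distinct and orthogonal, and $G$ is transitive on the pairs of each kind. The Mackey formula therefore gives
\begin{equation}\label{mackey}
\langle F\sigma_1,F\sigma_2\rangle=2\langle\sigma_1,\sigma_2\rangle+\langle E\sigma_1,E\sigma_2\rangle .
\end{equation}
Let $S=S(\sigma)$ and $k=|S\smallsetminus S^+|$. The $y\in S^+$ with $ty\notin S^+$ form the set $S^+\smallsetminus S$, of size $k+2$. By Step 3 above, the constituents of $F\sigma$ give exactly $k+2$ different sets. Similarly the constituents of $E\sigma$ give at most $k$ different sets, since each is determined by the moved point, which lies in $S\smallsetminus S^+$.

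Call a representation \emph{separated} if it is multiplicity-free and its constituents have distinct sets. We show by induction along the tower that $E$ and $F$ take irreducible representations to separated ones. This starts with $E=0$ in the anisotropic case. If $E\sigma$ is separated, then \eqref{mackey} gives
\[ k+2\le\langle F\sigma,F\sigma\rangle=2+\langle E\sigma,E\sigma\rangle\le k+2 . \]
So $F\sigma$ is separated, and all $k$ possible sets occur in $E\sigma$. By adjunction, $E\rho$ is then multiplicity-free for $\rho\in\Irr(G)$. Two distinct constituents $\sigma_1,\sigma_2$ of $E\rho$ have $\langle E\sigma_1,E\sigma_2\rangle>0$ by \eqref{mackey}. Thus both occur in $F\sigma_0$ for some irreducible $\sigma_0$, and so they have distinct sets. This completes the induction.

It follows that the relation ``$\rho$ occurs in $F\sigma$'' is a bijection between the two sets of representations in (i). Taking the residue of \eqref{partial} at $y$ shows that under this bijection
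\[ d_\rho=[G:P]\,\frac{(1-t)a(T,y)}{\alpha(ty)}\,d_\sigma . \]
This gives (i) with $\beta_D=(1-t)^2[G:P]/|N|$.

The unipotent radical $R$ of $P$ has index $Q-1$ in $N$. It acts simply transitively on the singular lines not orthogonal to $\ell$, and $|R|=Q^2|R'|$. So $b_D=[G:P]/|R|$ satisfies $b_D=1+|R|^{-1}+tb_{D-2}$, where $b_{D-2}=0$ if $\ell^\perp/\ell$ is anisotropic. Hence $b_D\le4$ and $b_D\to1/(1-t)$, which gives $\beta_D\to t$. Finally, the measure in (ii) is at most $\sum_\sigma(\dim F\sigma)^2/|G|=[G:P]/|N|=b_D/(Q-1)$.
\end{proof}

\section{Plancherel measure and symbols}\label{sec:planch}

In this section $D\to\infty$ along a Witt tower, with $Q$, $B$, and the twist fixed. Constants may depend on $Q$. Let $\pi_D$ be the law of $S(\rho)$ under Plancherel measure.

\begin{theorem}\label{plancherel}
As a measure on symbols, $\pi_D$ converges to $\nu$ in total variation.
\end{theorem}

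We compare $\pi_D$ with the orthogonal polynomial ensemble $\nu_D$, the probability measure on $D$-sets with
\[ \nu_D(S)\ \propto\ \prod_{s<s'}(s-s')^2\prod_{s\in S}|s|\,w(s). \]

\begin{lemma}\label{ensemble}
The measure $\nu$ exists, and $\nu_D\to\nu$ in total variation.
\end{lemma}

\begin{proof}
A $D$-set with $j$ positive elements can be written as
\[ S=\{Bt^{j-k+\lambda^+_k}:1\le k\le j\}\cup\{-t^{D-j-k+\lambda^-_k}:1\le k\le D-j\} \]
for partitions $\lambda^\pm$. Symbols correspond bijectively to the triples $(i,\lambda^+,\lambda^-)$, where $i=j-D/2$. With $m=|\lambda^+|+|\lambda^-|$, we have
\begin{equation}\label{norm}
\|S\|:=B^{-D/2}t^{D/2-D^2/4}\prod_{s\in S}|s|=B^it^{i^2+m}.
\end{equation}
Let $S^\circ$ consist of the first $D$ terms of $B,-1,Bt,-t,\dots$, a sequence whose absolute values are non-increasing. Its symbol does not depend on $D$. For a fixed symbol $S$, the symmetric difference $S\triangle S^\circ$ has a fixed size, at most $C(1+|i|+\sqrt m)$, and its elements tend to $0$. As $w(0)=1$, it follows that $\nu_D(S)/\nu_D(S^\circ)\to W(S)/W(S^\circ)$.

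To dominate this ratio, write $|s-s'|=\max(|s|,|s'|)\exp v(s,s')$. Both $\sum_{s'\neq s}|v(s,s')|$ and $|\log w(s)|$ are bounded on $\Omega$, and the product of the maxima is largest for $S^\circ$. Hence
\[ \nu_D(S)/\nu_D(S^\circ)\le\exp\bigl(C|S\triangle S^\circ|\bigr)\,\|S\|/\|S^\circ\| . \]
There are $\exp O(\sqrt m)$ pairs $\lambda^\pm$ of total size $m$, so this bound is summable by \eqref{norm}. Dominated convergence finishes the proof.
\end{proof}

By \eqref{ASC}, $p_m(z)$ is a multiple of the Al-Salam--Carlitz polynomial $U_m^{(-B)}(-z;t)$. These polynomials are orthogonal for the masses $|s|w(s)$ on $\Omega$ \cite[Section 14.24]{KLS}. Heine's formula \cite[(2.2.10)]{Sz} says that $\EV_{\nu_D}\Pi_S$ is the monic orthogonal polynomial $Q^{-\binom D2}p_D$. By Theorem \ref{product} and \eqref{parseval}, $\EV_{\pi_D}\Pi_S$ is the same polynomial. So by \eqref{mudef} and Theorem \ref{polar}(ii),
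\begin{equation}\label{heine}
\EV_{\nu_D}\,\mu_S(j)=\EV_{\pi_D}\,\mu_S(j)=\mm_j .
\end{equation}

Put $\vartheta_j=\xi_j-\xi_j^{-1}=((Q-1)\theta_1(j)+B-1)/\sqrt{BQ^D}$ and $\tilde\theta_k=\theta_k/\sqrt{n_k}$. By \eqref{threeterm}, multiplication by $\vartheta$ is tridiagonal in the orthonormal basis $\tilde\theta_k$ of $L^2(\mm)$. Each entry of its matrix converges as $D\to\infty$, and the entries next to the diagonal have nonzero limits. Consequently:
\begin{enumerate}
\item[$(*)$] Every moment of $\vartheta$ under $\mm$ converges, and $\tilde\theta_k$ is a polynomial of degree $k$ in $\vartheta$ whose coefficients converge.
\end{enumerate}

Write $\hat z=z/\sqrt{Bt^D}$, and let $\Sym$ be the ring of real symmetric functions. For $f\in\Sym$ and a $D$-set $S$, let $f(S)$ be the value of $f$ at the summable family $(\hat s:s\in\Omega\smallsetminus S)$. Then $f(S^+)=f(S)$. Dividing \eqref{mudef} by $z^D\prod_{s\in\Omega}(1-s/z)$ shows that the complete symmetric functions satisfy
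\begin{equation}\label{hk}
h_k(S)=\sum_j\mu_S(j)h_k(S_j),\qquad \sum_kh_k(S_j)z^k=\prod_{i\ge0}(1-\vartheta_jt^iz-t^{2i}z^2)^{-1}.
\end{equation}
Thus $h_k(S_j)$ is a polynomial in $\vartheta_j$ of degree exactly $k$, independent of $D$. By Lemma \ref{spline}, Jensen's inequality, \eqref{heine}, and $(*)$, each moment of $h_k$ under $\pi_D$ or $\nu_D$ is bounded in $D$. By H\"older's inequality, the same holds for every $f\in\Sym$.

The next proof uses discrete loop equations, of the kind introduced by Nekrasov and developed in \cite{BGG}.

\begin{lemma}\label{moments}
For each $f\in\Sym$, the expectations $\EV_{\pi_D}f$ and $\EV_{\nu_D}f$ converge to the same limit.
\end{lemma}

\begin{proof}
Put $b(T,y)=\prod_{s\in T\smallsetminus\{y\}}(Qy-s)/(y-s)$, so that $b(T^y,ty)=1/a(T,y)$. For $f\in\Sym$ and $l\ge0$ we claim that
\begin{equation}\label{loop}
\EV\Bigl[f(T)\sum_{y\in T}\hat y^l\alpha(y)^pb(T,y)\Bigr]=\beta\,\EV'\Bigl[\sum_{y\in T,\ ty\notin T}(t\hat y)^la(T,y)f(T^y)\Bigr]
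\end{equation}
in two situations. In the first, $\EV=\EV_{\pi_D}$, $p=2$, $\beta=\beta_D$, and under $\EV'$ we have $T=S^+$ with $S$ distributed by $\pi_{D-2}$. In the second, $\EV=\EV'=\EV_{\nu_D}$, $p=1$, and $\beta=t$. Indeed, the terms on the left with $y\in\{-1,B\}$ or $Qy\in T$ vanish. The remaining terms match those on the right under $(T,y)\mapsto(T^y,ty)$. This follows from Theorem \ref{branch}(i) in the first situation, and from $\nu_D(T^y)/\nu_D(T)=t\,a(T,y)^2/\alpha(ty)$ in the second.

Define $\mathsf a_k,\mathsf b_k\in\Sym$, homogeneous of degree $k$ in variables $x_i$ and zero for $k<0$, by
\[ \sum_k\mathsf a_kz^k=\prod_i\frac{1-x_iz}{1-Qx_iz},\qquad\sum_k\mathsf b_kz^k=\prod_i\frac{1-x_iz}{1-tx_iz}. \]
Products over all of $\Omega$ telescope, so for large $z$
\[ \prod_{s\in T}\frac{Qz-s}{z-s}=-\frac{\hat z^2}{\alpha(z)}\sum_k\mathsf b_k(T)\hat z^{-k},\qquad
\prod_{s\in T}\frac{tz-s}{z-s}=-\frac{\alpha(tz)}{t^2\hat z^2}\sum_k\mathsf a_k(T)\hat z^{-k}. \]
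Multiply these by $\hat z^l\alpha(z)^p/z$ and $\hat z^l/z$, respectively, and sum the residues. As a polynomial in $\hat z$, $\alpha(z)$ tends to $1$ coefficientwise. So we get
\begin{align*}
(1-Q)\sum_{y\in T}\hat y^l\alpha(y)^pb(T,y)&=\mathsf b_{l+2}(T)+\delta_{l0}+\cdots,\\
(1-t)\sum_{y\in T}\hat y^la(T,y)&=Q^2\mathsf a_{l-2}(T)+\delta_{l0}+\cdots.
\end{align*}
The dots stand for finitely many fixed elements of $\Sym$, with coefficients tending to $0$. Since moments are bounded, they contribute $o(1)$ to the expectations below.

Replacing $T$ by $T^y$ increases the $k$th power sum by $(1-t^k)\hat y^k$. So $f(T^y)=\sum_if_i(T)\hat y^i$ for fixed $f_i\in\Sym$ with $\deg f_i\le\deg f-i$. Also $a(T,y)=0$ when $ty\in T$. Therefore \eqref{loop} takes the form
\[ \EV[f\,\mathsf b_{l+2}]=-\delta_{l0}\EV f+\EV'f^\sharp+o(1), \]
where $f^\sharp\in\Sym$ has degree at most $\deg f+l$, is independent of $D$, and is the same in both situations.

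We now induct on the degree $k$. The last equation proves the lemma for the elements of degree $k$ in the ideal $(\mathsf b_2,\mathsf b_3,\dots)$. The $\mathsf b_i$ with $i\ge1$ freely generate $\Sym$, being the images of the $h_i$ under the automorphism that multiplies the $j$th power sum by $t^j-1$. So this ideal has codimension $1$ in degree $k$. It does not contain $h_k$, because it vanishes at $(1,t,t^2,\dots)$. Finally, the lemma holds for $h_k$ by \eqref{heine}, \eqref{hk}, and $(*)$.
\end{proof}

It remains to pass from moments to measures. The approximation below is a version of the N-extremality of the discrete $q^{-1}$-Hermite measures of Ismail and Masson \cite{IM}.

\begin{proof}[Proof of Theorem \ref{plancherel}]
The set $\Xi=\sqrt B\,Q^{D/2+\mathbb Z}$ is constant along the tower. For $\xi\in\Xi$, put $M_\xi(S)=\mu_S(j)$ if $\xi=\xi_j$ with $0\le j\le D$, and $M_\xi(S)=0$ otherwise. This is a function of the symbol, with values in $[0,1]$. We take $L^p$ norms with respect to $\pi_D+\nu_D$.

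We first show that for $\xi\in\Xi$ and $\delta>0$ there is $f\in\Sym$ with
\begin{equation}\label{approx}
\limsup_{D\to\infty}\|M_\xi-f\|_2<\delta .
\end{equation}
Let $\xi_j=\xi$. Expanding \eqref{scaled} and completing the square gives
\[ \frac{|\theta_k(j)|}{(BQ^D)^{k/2}}\le\sum_{a+b=k}\xi^{a-b}\frac{t^{\binom{a+1}2+\binom{b+1}2}}{(t)_a(t)_b}\le C_\xi\,t^{k^2/4+k/2}. \]
Since $n_k\ge(BQ^D)^kt^{k(k+1)/2}$, we have $\tilde\theta_k(j)^2\le C_\xi^2t^{k/2}$, uniformly in $D$. The indicator function of $j$ equals $\mm_j\sum_k\tilde\theta_k(j)\tilde\theta_k$, and $\mm_j^{-1}=\sum_k\tilde\theta_k(j)^2$ converges. Truncate this expansion and use $(*)$. We obtain a polynomial $g$, independent of $D$, such that $g(\vartheta)$ is within $\delta/2$ of the indicator in $L^2(\mm)$ for large $D$. By \eqref{hk}, some fixed linear combination $f$ of the $h_k$ satisfies $f(S)=\sum_i\mu_S(i)g(\vartheta_i)$. Jensen's inequality and \eqref{heine} now give \eqref{approx}.

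Call a function $\Psi$ on symbols \emph{approximable} if $\limsup_D\|\Psi-f\|_1$ can be made arbitrarily small with $f\in\Sym$. In that case $\EV_{\pi_D}\Psi-\EV_{\nu_D}\Psi\to0$, by Lemma \ref{moments}. If $\Psi$ is approximable, then so is $\Psi M_\xi$, by \eqref{approx} and
\[ \|\Psi M_\xi-f_1f_2\|_1\le\|\Psi-f_1\|_1+\|f_1\|_2\,\|M_\xi-f_2\|_2 . \]
By the Stone--Weierstrass theorem, every continuous function of $M=(M_\xi)\in[0,1]^\Xi$ is therefore approximable.

By \eqref{mudef}, the map $M$ is injective on symbols. Setting $z=0$ there gives
\[ \|S\|=\Bigl|\sum_j(-1)^j\mu_S(j)\,\|S_j\|\Bigr| . \]
By \eqref{norm}, the coefficients $\|S_j\|$ depend only on $\xi_j$ and are summable over $\Xi$. So $\|S\|$ is a continuous function of $M(S)$. Also by \eqref{norm}, only finitely many symbols $T$ have $\|T\|>\|S\|/2$. Thus each $M(S)$ is isolated in the image of $M$, and the indicator function of $S$ is approximable. Hence $\pi_D(S)-\nu_D(S)\to0$ for every symbol $S$. Lemma \ref{ensemble} and Scheff\'e's lemma complete the proof.
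\end{proof}

\end{document}
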